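\documentclass[letterpaper,11pt]{article}
\usepackage[in]{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\meas}{meas}

\title{Envy-Freeness with Near-Linear Subsidies\\ for Arbitrary Valuations and Any Number of Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Indivisible items can be allocated without envy if the agents also receive money. We ask how much money is needed when the $n$ agents have arbitrary valuations whose marginal values lie in $[-1,1]$. A total subsidy of $O(n^{3/2}\sqrt{\log n})$ is known to suffice if $n$ is a prime power or if all values have the same sign, and $O(n\log n)$ is known to suffice for monotone goods. The general case has remained open. In this paper, we first show that, for any $n$ and any continuous valuations of fractional bundles, there is an exactly envy-free fractional allocation in which no item is shared and all but $O(n\log n)$ items are allocated entirely. We then deduce that a total subsidy of $O(n\log n)$ suffices for arbitrary valuations and every $n$, which is optimal up to the logarithmic factor. To avoid the prime-power assumption, we apply a Borsuk--Ulam theorem to a long cyclic sequence of bundles and extract an allocation from a short window of it.
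\end{abstract}

\section{Introduction}
Envy-freeness asks that nobody prefer the share of someone else. It is often unattainable for indivisible items such as heirlooms, offices, or duties, and a common remedy is to pay those who receive the worse shares. The amount of money that this requires has been studied intensively in recent years~\cite{HS,Brustle,Kawase,Liu,DF,DS,DMS}.

We consider the following problem. There are a set $N=\{1,\dots,n\}$ of agents and a set $M$ of $m$ indivisible items. Agent $i$ has a valuation $v_i\colon 2^M\to\R$. The unit of money is chosen so that
\begin{equation}\label{eq:marginal}
|v_i(S\cup\{g\})-v_i(S)|\le 1\qquad(i\in N,\ S\subseteq M,\ g\in M).
\end{equation}
Nothing else is assumed. In particular, an item may be a good in one bundle and a chore in another, even for the same agent. We look for a partition $(A_1,\dots,A_n)$ of $M$ and subsidies $p_1,\dots,p_n\ge0$ such that
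\begin{equation}\label{eq:ef}
v_i(A_i)+p_i\ge v_i(A_j)+p_j\qquad(i,j\in N),
\end{equation}
and we want the total subsidy $\sum_i p_i$ to be small. A single item worth $1$ to everyone shows that a total of $n-1$ can be necessary~\cite{HS}.

The known upper bounds restrict either the valuations or the number of agents. Dupr\'e la Tour and Fujii~\cite{DF} proved the bound $O(n^{3/2}\sqrt{\log n})$ when $n$ is a \emph{prime power}. Dupr\'e la Tour and Suzuki~\cite{DS} obtained the same bound for every $n$ under a \emph{sign condition}: all values of all agents are nonnegative, or all are nonpositive, where $v_i(\emptyset)=0$. They left open the case of mixed signs and general $n$~\cite[Section~6]{DS}. For \emph{monotone goods}, Dupr\'e la Tour, Mackenzie, and Suzuki~\cite{DMS} recently improved the bound to $O(\log n)$ per agent, and hence to $O(n\log n)$ in total. To our knowledge, no bound independent of $m$ has been published for arbitrary valuations and $n=6$.

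Each of these proofs depends on its restriction. The proof in~\cite{DF} uses a Borsuk--Ulam theorem for a group that permutes the $n$ bundles, and this theorem needs $n$ to be a prime power. The proof in~\cite{DS} uses the fact that an empty bundle is always the worst bundle, or always the best one. The algorithm in~\cite{DMS} adds items to highly subsidized bundles, which does not make these bundles less attractive. The last two properties already fail in a very simple instance.

\begin{example}\label{ex:mixed}
Let three agents have the valuation $v(S)=\min\{|S|,\,2-|S|\}$, which satisfies \eqref{eq:marginal}. Bundles of sizes $0$, $1$, and $3$ have values $0$, $1$, and $-1$, so the empty bundle is neither the best nor the worst. The third bundle needs the largest subsidy, and each item added to it increases that subsidy by one.
\end{example}

The restriction on $n$ is sometimes essential, too. For arbitrary preferences, an envy-free division of a segment into connected pieces is guaranteed if and only if $n$ is a prime power~\cite{AK}.

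\subsection{Our contribution}
We show that neither restriction is needed for subsidies. Throughout, let $n\ge2$ and
\[
h=1200\,n\,\bigl(\lfloor 2\log_2 n\rfloor+1\bigr).
\]
We have not tried to optimize the constant.

Our first result is a structure theorem for fractional bundles. It requires only continuity, and the envy-freeness that it provides is exact.

\begin{theorem}\label{thm:structure}
For any continuous functions $f_1,\dots,f_n\colon[0,1]^M\to\R$, there exist vectors $x_1,\dots,x_n\in[0,1]^M$ with pairwise disjoint supports such that
\begin{enumerate}
\item $f_i(x_i)\ge f_i(x_j)$ for all $i,j\in N$, and
\item for all but at most $h$ items $g$, some agent $i$ has $x_i(g)=1$.
\end{enumerate}
\end{theorem}

To prove it, we replace the $n$ bundles by a cyclic sequence of $Q$ bundles, where $Q$ is a large prime. Each item returns to every $n$th bundle of the sequence, apart from occasional interruptions. The group $\Z_Q$ acts by rotation, so a Borsuk--Ulam theorem applies whatever $n$ is. Equalizing the demand for the $Q$ bundles is not enough, because the favorite bundles of different agents may lie far apart and then overlap. We therefore also require the lowest $O(Q/n)$ nonzero Fourier frequencies of each agent's demand to vanish. This adds only $O(Q)$ equations, and it forces Hall's condition to hold in every window of $O(n\log n)$ consecutive bundles.

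Our second and main result follows by converting the fractional parts into money and inserting the remaining items.

\begin{theorem}\label{thm:main}
For every number $n$ of agents and all valuations satisfying \eqref{eq:marginal}, there is an envy-free allocation of all the items with total subsidy $O(n\log n)$.
\end{theorem}

This settles the case left open in~\cite{DS}. It also improves the total subsidy in both~\cite{DF} and~\cite{DS} by a factor of order $\sqrt{n/\log n}$, and it matches the best bound known for monotone goods. The exactness in Theorem~\ref{thm:structure} matters here, since small amounts of envy can add up along a chain of $n$ agents.

Theorem~\ref{thm:main} bounds the total subsidy; we do not prove a bound of $O(\log n)$ for each agent. The theorem is existential, although the insertion of the remaining items takes polynomial time. Whether a total of $O(n)$ always suffices remains open, even for monotone goods.

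\subsection{Related work}
Halpern and Shah~\cite{HS} initiated the study of worst-case subsidy bounds. The optimal total $n-1$ is known for additive goods~\cite{Brustle}, additive mixtures of goods and chores~\cite{LMS}, matroid rank valuations~\cite{Goko}, and valuations with marginal values in $\{0,1\}$~\cite{Barman}. Brustle et al.~\cite{Brustle} gave a quadratic bound for monotone valuations. Kawase et al.~\cite{Kawase} improved its constant and extended it to every instance that has an allocation that is envy-free up to one item. The survey~\cite{Liu} gives further background.

Avvakumov and Karasev~\cite{AK2} removed the prime-power assumption from the division of a segment when all agents have the same valuation. The idea of approaching a composite number of parts through a much larger prime and well-separated subsets of a cycle appears in work of Frick and Sober\'on on the topological Tverberg problem~\cite{FS}. We use no result from these two papers.

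Our insertion procedure adapts the algorithm of Dupr\'e la Tour, Mackenzie, and Suzuki~\cite{DMS}. The use of roots, shortlists, and a shortest cycle with distinct items is theirs, and a similar cycle argument appears in Chaudhury et al.~\cite{CKMS}. We modify the procedure to allow negative marginal values. We also replace their probabilistic cycle lemma by an induction due to Chv\'atal and Szemer\'edi~\cite{CS}.

\subsection{Organization}
Section~\ref{sec:prelim} fixes the notation and extends the valuations to fractional bundles. Section~\ref{sec:schedules} constructs the cyclic sequences of bundles. Section~\ref{sec:structure} proves Theorem~\ref{thm:structure}, and Section~\ref{sec:subsidy} proves Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}
We write $M=\{g_1,\dots,g_m\}$ and assume $m\ge1$. A \emph{partial allocation} is a tuple $A=(A_1,\dots,A_n)$ of pairwise disjoint subsets of $M$, which may be empty. Items outside $\bigcup_iA_i$ are \emph{unallocated}. An \emph{envy-free outcome} is a pair $(A,p)$ of a partial allocation and a vector $p\in\R_{\ge0}^N$ that satisfies \eqref{eq:ef}. It is \emph{complete} if no item is unallocated.

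A \emph{fractional bundle} is a vector $x\in[0,1]^M$, and $\supp x=\{g: x(g)>0\}$. Let $\chi_S$ be the characteristic vector of $S\subseteq M$. Define
\[
\varphi(x)=\min_{S\subseteq M}\|\chi_S-x\|_1=\sum_{g\in M}\min\{x(g),1-x(g)\},
\qquad
\psi(S,x)=6\varphi(x)-2\|\chi_S-x\|_1 .
\]
We regard $x$ as a menu that offers each set $S$ together with the payment $\psi(S,x)$. Agent $i$ values this menu at
\begin{equation}\label{eq:extension}
\bar v_i(x)=\max_{S\subseteq M}\bigl(v_i(S)+\psi(S,x)\bigr).
\end{equation}
The function $\bar v_i$ is continuous, being a maximum of finitely many continuous functions.

\begin{proposition}\label{prop:menu}
If $S$ attains the maximum in \eqref{eq:extension}, then $\{g:x(g)=1\}\subseteq S\subseteq\supp x$ and $0\le\psi(S,x)\le4\varphi(x)$.
\end{proposition}
\begin{proof}
Suppose that $x(g)\in\{0,1\}$ and $\chi_S(g)\ne x(g)$. Changing the membership of $g$ in $S$ increases $\psi$ by $2$ and decreases $v_i$ by at most $1$, which contradicts the choice of $S$. This gives the inclusions.

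Let $S'$ satisfy $\|\chi_{S'}-x\|_1=\varphi(x)$. By the choice of $S$ and \eqref{eq:marginal},
\[
2\|\chi_S-x\|_1-2\varphi(x)\le v_i(S)-v_i(S')\le\|\chi_S-\chi_{S'}\|_1\le\|\chi_S-x\|_1+\varphi(x).
\]
Hence $\varphi(x)\le\|\chi_S-x\|_1\le3\varphi(x)$, and the bounds on $\psi$ follow.
\end{proof}

\section{Cyclic schedules}\label{sec:schedules}
In this section, we construct a family of cyclic sequences of fractional bundles. The family does not depend on the valuations. We fix the parameters
\[
K=\lfloor2\log_2n\rfloor+1,\qquad L=Kn,\qquad\text{a prime }Q>\max\{m,4L\},
\]
\[
F=\min\{Q-1,\lfloor64Q/n\rfloor\},\qquad D=Q-1+2nF.
\]
Thus $2^K>n^2$, $h=1200L$, and $D\le129Q$.

\subsection{The parameter space}
Let $\Omega$ be the join of $D+1$ copies of the discrete space $\Z_Q$. A point $\xi\in\Omega$ is given by \emph{labels} $a_0,\dots,a_D\in\Z_Q$ and \emph{weights} $w_0,\dots,w_D\ge0$ with sum $1$, where the label $a_j$ is disregarded if $w_j=0$. The space $\Omega$ is a finite simplicial complex and is $(D-1)$-connected. The group $\Z_Q$ acts on it, and we write $\xi+1$ for the point obtained by adding $1$ to every label. We use the following form of Dold's theorem.

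\begin{theorem}[Dold~\cite{Dold}; see {\cite[Section~6.2]{Matousek}}]\label{thm:dold}
Let $\Z_Q$, with $Q$ prime, act linearly on a real vector space $V$ of dimension at most $D$ without a nonzero fixed vector. Then every continuous equivariant map $\Omega\to V$ has a zero.
\end{theorem}

\subsection{Construction and properties}
Let $\T=\R/Q\Z$ be the circle of length $Q$, so that $\Z_Q\subseteq\T$. The set $M\times\T$ consists of one circle for each item. For $a\in\Z_Q$, define a bijection $\rho_a\colon M\times\T\to[0,1)$ by
\[
\rho_a(g_k,\tau)=\frac1m\Bigl(k-1+\frac{\langle\tau-a\rangle}{Q}\Bigr),
\]
where $\langle\cdot\rangle$ denotes the representative in $[0,Q)$. It runs through the circles one after another, starting each at $a$.

A point $\xi\in\Omega$ determines a labeling $\lambda_\xi\colon M\times\T\to\Z_Q$ as follows. Let $\theta_j=w_j/(w_0+\dots+w_j)$ if $w_j>0$, and $\theta_j=0$ otherwise. For $j=0,1,\dots,D$ in this order, paint the set $\{\rho_{a_j}<\theta_j\}$ with the label $a_j$, covering any earlier paint. A step with $w_j=0$ paints nothing, and the first step with $w_j>0$ paints everything. Hence the final labeling $\lambda_\xi$ is well defined.

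A label tells an item where to appear. For $a\in\Z_Q$, let
\[
P_a=\{a+nk: k\in\Z,\ 0\le nk<Q-L\}\subseteq\Z_Q .
\]
The \emph{schedule} of $\xi$ is the sequence $(y^\xi_t)_{t\in\Z_Q}$ of fractional bundles given by
\begin{equation}\label{eq:schedule}
y^\xi_t(g)=\max_{a:\,t\in P_a}\ \max\Bigl\{0,\ 1-\meas\{\tau\in[t-L,t+L]:\lambda_\xi(g,\tau)\ne a\}\Bigr\},
\end{equation}
where $\meas$ is length on $\T$. We call the elements of $\Z_Q$ \emph{positions}, and we omit $\xi$ when it is fixed.

\begin{lemma}\label{lem:continuous}
For each position $t$, the map $\xi\mapsto y^\xi_t$ is continuous, and $y^{\xi+1}_{t+1}=y^\xi_t$.
\end{lemma}
\begin{proof}
It suffices to check continuity on each maximal simplex, that is, with the labels fixed. Consider weights $w$, and let $j_0$ be the first index with $w_{j_0}>0$. For $j\ge j_0$, the function $\theta_j$ is continuous at $w$, and $\theta_{j_0}(w)=1$. The labelings for $w$ and $w'$ can therefore differ only at points where $\rho_{a_j}$ lies between $\theta_j(w)$ and $\theta_j(w')$ for some $j\ge j_0$. The measure of this set tends to zero as $w'\to w$, so \eqref{eq:schedule} is continuous.

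Since $\rho_{a+1}(g,\tau+1)=\rho_a(g,\tau)$, we have $\lambda_{\xi+1}(g,\tau+1)=\lambda_\xi(g,\tau)+1$. Together with $P_{a+1}=P_a+1$, this gives the second statement.
\end{proof}

Nearby bundles share no item unless their distance is a multiple of $n$.

\begin{lemma}\label{lem:disjoint}
If $1\le d\le L$ and $\supp y_t\cap\supp y_{t+d}\ne\emptyset$, then $n$ divides $d$.
\end{lemma}
\begin{proof}
Let $g$ lie in both supports, and let $a$ and $a'$ attain the outer maximum in \eqref{eq:schedule} for $t$ and $t+d$, respectively. The two intervals of length $2L$ both contain $[t,t+L]$. On this interval, $\lambda(g,\cdot)$ differs from $a$ on a set of measure less than $1$, and likewise for $a'$. As $L\ge2$, we obtain $a=a'$. Write $t=a+nk$ with $0\le nk<Q-L$. Then $\langle t+d-a\rangle=nk+d$, which is a multiple of $n$ because $t+d\in P_a$.
\end{proof}

For $s\in\Z_Q$, the \emph{window} $W_s$ is $\{s,s+1,\dots,s+L-1\}$. It is partitioned into the $n$ \emph{classes}
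\[
W_{s,c}=\{s+c+nk:0\le k<K\}\qquad(c=0,\dots,n-1).
\]
An item $g$ is \emph{settled} in $W_s$ if there is a class such that $y_t(g)=1$ at every position $t$ of that class.

\begin{lemma}\label{lem:settled}
Every schedule has a window in which at most $h$ items are not settled.
\end{lemma}
\begin{proof}
Call $(g,\tau)$ a \emph{breakpoint} if $\lambda(g,\cdot)$ is not constant in any neighborhood of $\tau$. Call $(g,a)$ a \emph{used pair} if $\lambda(g,\cdot)$ takes the value $a$. After the first nonempty painting step, there are no breakpoints and $m$ used pairs. Each later step paints some entire circles and at most one arc of another circle. It thus increases the number of breakpoints by at most two and the number of used pairs by at most one. In the end, there are at most $2D$ breakpoints and at most $m+D$ used pairs.

Suppose that $[s-L,s+2L]$ contains no breakpoint of $g$, so that $\lambda(g,\cdot)$ has a constant value $a$ on it. Suppose also that $W_s$ is disjoint from $\{a-L,\dots,a-1\}$. Then $W_s\cap P_a$ is a class, and $y_t(g)=1$ on this class by \eqref{eq:schedule}. Thus $g$ is settled in $W_s$.

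A breakpoint violates the first assumption for at most $3L+1$ values of $s$. A used pair violates the second for $2L-1$ values of $s$. The number of pairs $(g,s)$ such that $g$ is not settled in $W_s$ is therefore at most
\[
2D(3L+1)+(m+D)(2L-1)\le(9D+2m)L\le1200QL=Qh .
\]
Averaging over $s$ proves the lemma.
\end{proof}

\section{Structure of envy-free fractional allocations}\label{sec:structure}
In this section, we prove Theorem~\ref{thm:structure}. Fix continuous functions $f_1,\dots,f_n$. A position $t$ of a schedule is a \emph{favorite} of agent $i$ if $f_i(y_t)\ge f_i(y_{t'})$ for all $t'\in\Z_Q$. The key statement is the following.

\begin{theorem}\label{thm:windows}
There is a schedule such that, in every window, the agents can be assigned favorite positions from pairwise different classes.
\end{theorem}

Section~\ref{sec:demand} finds a schedule with suitable demands, and Section~\ref{sec:smoothing} shows that local averages of these demands are nearly constant. Section~\ref{sec:hall} then verifies Hall's condition.

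\subsection{Balanced demands}\label{sec:demand}
Let $\zeta=\exp(2\pi\sqrt{-1}/Q)$. For $\nu\colon\Z_Q\to\R$ and $k\in\Z$, write $\hat\nu(k)=\sum_{t\in\Z_Q}\nu(t)\zeta^{-kt}$.

\begin{lemma}\label{lem:demand}
There exist a schedule and functions $\mu_1,\dots,\mu_n\colon\Z_Q\to[0,1]$ such that
\begin{enumerate}
\item[(a)] $\mu_i(t)>0$ only if $t$ is a favorite of $i$;
\item[(b)] $\sum_{i}\mu_i(t)=1$ for every position $t$, and $\sum_t\mu_i(t)=Q/n$ for every agent $i$;
\item[(c)] $\hat\mu_i(k)=0$ for all $i\in N$ and $1\le k\le F$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a positive integer $\beta$ and $\xi\in\Omega$, let
\[
\mu_i^{\beta,\xi}(t)=\frac Qn\cdot\frac{\exp(\beta f_i(y^\xi_t))}{\sum_{t'\in\Z_Q}\exp(\beta f_i(y^\xi_{t'}))}.
\]
Let $V_0$ be the space of vectors in $\R^{\Z_Q}$ with coordinate sum zero. The space $V=V_0\oplus\mathbb{C}^{nF}$ has real dimension $D$. Consider the map
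\[
\Omega\to V,\qquad
\xi\mapsto\biggl(\Bigl(\sum_{i}\mu^{\beta,\xi}_i(t)-1\Bigr)_{t\in\Z_Q},\ \Bigl(\widehat{\mu^{\beta,\xi}_i}(k)\Bigr)_{i\in N,\,1\le k\le F}\biggr).
\]
Let the generator of $\Z_Q$ shift the coordinates of $V_0$ cyclically and multiply the coordinate $(i,k)$ by $\zeta^{-k}$. Since $1\le k<Q$, this action fixes no nonzero vector. The map is continuous and equivariant by Lemma~\ref{lem:continuous}, so it has a zero $\xi_\beta$ by Theorem~\ref{thm:dold}. The functions $\mu_i^{\beta,\xi_\beta}$ satisfy (b) and (c), and in particular take values in $[0,1]$.

By compactness, there is a sequence $\beta\to\infty$ along which $\xi_\beta\to\xi$ and $\mu_i^{\beta,\xi_\beta}\to\mu_i$ for all $i$. Properties (b) and (c) pass to the limit. Suppose that $t$ is not a favorite of $i$ in the schedule of $\xi$. Then there are $t'$ and $\gamma>0$ such that $f_i(y_t^{\xi_\beta})\le f_i(y_{t'}^{\xi_\beta})-\gamma$ for all large $\beta$ in the sequence. Hence $\mu_i^{\beta,\xi_\beta}(t)\le e^{-\beta\gamma}\mu_i^{\beta,\xi_\beta}(t')\le e^{-\beta\gamma}$, and $\mu_i(t)=0$. This proves (a).
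\end{proof}

\subsection{Local averages}\label{sec:smoothing}
Let $\mathcal H$ be the space of functions $\nu\colon\Z_Q\to\R$ such that $\hat\nu(k)=0$ for all integers $k$ with $|k|\le F$. Define the averaging operator $B$ by
\[
(B\nu)(s)=\frac1n\sum_{r=0}^{n-1}\nu(s+r).
\]

\begin{lemma}\label{lem:smoothing}
If $\nu\in\mathcal H$, then $B\nu\in\mathcal H$ and $\|B\nu\|_\infty\le\frac12\|\nu\|_\infty$.
\end{lemma}
\begin{proof}
The space $\mathcal H$ is invariant under shifts, which gives the first statement. If $F=Q-1$, then $\mathcal H=\{0\}$. We may thus assume $F=\lfloor64Q/n\rfloor$, so that $F+1>64Q/n$. Consider the Fej\'er kernel
\[
\sigma(d)=\frac1{Q(F+1)}\Bigl|\sum_{k=0}^F\zeta^{kd}\Bigr|^2\qquad(d\in\Z_Q).
\]
It is nonnegative, and its values sum to $1$ by the orthogonality of characters. It is also a linear combination of the characters $d\mapsto\zeta^{kd}$ with $|k|\le F$. As $B\nu\in\mathcal H$, this implies $\sum_d\sigma(d)(B\nu)(s+d)=0$ for every $s$. Representing each $d$ by an integer with $|d|<Q/2$, we obtain
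\begin{equation}\label{eq:average}
|(B\nu)(s)|\le\sum_d\sigma(d)\,\bigl|(B\nu)(s)-(B\nu)(s+d)\bigr|
\le2\|\nu\|_\infty\sum_d\sigma(d)\min\Bigl\{1,\frac{|d|}n\Bigr\}.
\end{equation}
For $d\ne0$, we have $|\sum_{k=0}^F\zeta^{kd}|\le1/|\sin(\pi d/Q)|\le Q/(2|d|)$, and hence $\sigma(d)\le n/(256d^2)$. For every real $z>0$, the sum of $d^{-2}$ over the integers $d>z$ is at most $2/z$. Therefore,
\[
\sum_{|d|>n/8}\sigma(d)\le2\cdot\frac n{256}\cdot\frac{16}n=\frac18 .
\]
The terms with $|d|\le n/8$ also contribute at most $1/8$ to the last sum in \eqref{eq:average}. That sum is thus at most $1/4$, and the lemma follows.
\end{proof}

\subsection{Hall's condition in a window}\label{sec:hall}
After $K$ averaging steps, the error is too small to hide even one missing class.

\begin{proof}[Proof of Theorem~\ref{thm:windows}]
Take the schedule and the functions $\mu_i$ of Lemma~\ref{lem:demand}. Since $\mu_i$ is real, (b) and (c) show that $\mu_i-1/n\in\mathcal H$. Moreover, $\|\mu_i-1/n\|_\infty\le1$. Applying Lemma~\ref{lem:smoothing} $K$ times gives
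\begin{equation}\label{eq:local}
(B^K\mu_i)(s)\ge\frac1n-2^{-K}>\frac1n-\frac1{n^2}\qquad(i\in N,\ s\in\Z_Q).
\end{equation}

Fix $s$, and let $X$ be the sum of $K$ independent random variables, each uniform on $\{0,\dots,n-1\}$. Then $(B^K\mu_i)(s)=\mathbb E[\mu_i(s+X)]$. We have $0\le X\le L-1$, and $X$ is uniform modulo $n$. Hence $s+X$ lies in each class of $W_s$ with probability exactly $1/n$.

Let $I\subseteq N$ be nonempty, and suppose that exactly $c$ classes of $W_s$ contain a favorite of some agent in $I$. By (a) and (b), the function $\sum_{i\in I}\mu_i$ is at most $1$ on these classes and vanishes on the others. With \eqref{eq:local}, this yields
\[
\frac cn\ge\mathbb E\Bigl[\sum_{i\in I}\mu_i(s+X)\Bigr]>\frac{|I|}n-\frac{|I|}{n^2}\ge\frac{|I|-1}n .
\]
Thus $c\ge|I|$. By Hall's theorem, the agents can be matched to the classes so that the class of each agent contains one of her favorites.
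\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Take the schedule of Theorem~\ref{thm:windows} and a window given by Lemma~\ref{lem:settled}. Let $t_i$ be the favorite position assigned to agent $i$ in this window, and set $x_i=y_{t_i}$. The supports are pairwise disjoint by Lemma~\ref{lem:disjoint}. We have $f_i(x_i)\ge f_i(x_j)$ because $t_i$ is a favorite of $i$. Finally, every class contains some $t_i$, so each settled item $g$ has $x_i(g)=1$ for some $i$.
\end{proof}

\section{Subsidies for arbitrary valuations}\label{sec:subsidy}
We now return to indivisible items and valuations satisfying \eqref{eq:marginal}. The structure theorem provides a starting point in which few items are unallocated.

\begin{lemma}\label{lem:start}
There is an envy-free outcome $(A,p)$ with at most $h$ unallocated items and $\sum_ip_i\le2h$.
\end{lemma}
\begin{proof}
Apply Theorem~\ref{thm:structure} with $f_i=\bar v_i$. Let $A_i$ attain the maximum in the definition of $\bar v_i(x_i)$, and set $p_i=\psi(A_i,x_i)$. For all $i,j\in N$,
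\[
v_i(A_i)+p_i=\bar v_i(x_i)\ge\bar v_i(x_j)\ge v_i(A_j)+p_j .
\]
By Proposition~\ref{prop:menu}, the sets $A_i$ are pairwise disjoint, they cover all but at most $h$ items, and $0\le p_i\le4\varphi(x_i)$. The vectors $x_i$ together have at most $h$ entries in $(0,1)$, because their supports are disjoint. Hence $\sum_i\varphi(x_i)\le h/2$.
\end{proof}

\subsection{Rainbow cycles}
Let $U$ be a nonempty finite set of vertices and $C$ a finite set of colors. Suppose that a set $\Gamma_c(x)\subseteq U$ is given for each $x\in U$ and $c\in C$. A \emph{rainbow closed walk} is a sequence $(x_1,c_1,\dots,x_b,c_b)$ with $b\ge1$ and distinct colors such that $x_{l+1}\in\Gamma_{c_l}(x_l)$ for every $l$, where indices are taken modulo $b$. The next lemma plays the role of \cite[Lemma~4]{DMS}. Its proof follows the induction of~\cite{CS}.

\begin{lemma}\label{lem:rainbow}
If every $\Gamma_c(x)$ has at least $\ell$ elements and $\ell\,|C|\ge2|U|$, then there is a rainbow closed walk.
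\end{lemma}
\begin{proof}
We use induction on $|U|$. The assumptions give $0<\ell\le|U|$ and $|C|\ge2$. Choose distinct colors $\alpha$ and $\beta$. By averaging, there is a vertex $z$ for which $X=\{x:z\in\Gamma_\alpha(x)\}$ has at least $\ell$ elements. Let $Y=\Gamma_\beta(z)$. If some $x$ lies in $X\cap Y$, then $(x,\alpha,z,\beta)$ is a rainbow closed walk.

Otherwise, $U'=U\setminus X$ contains $Y$. For $x\in U'$ and $c\in C'=C\setminus\{\alpha,\beta\}$, let $\Gamma'_c(x)=Y$ if $\Gamma_c(x)$ meets $X$, and $\Gamma'_c(x)=\Gamma_c(x)$ otherwise. These sets have at least $\ell$ elements, and $\ell\,|C'|\ge2|U|-2\ell\ge2|U'|$. By induction, the new system has a rainbow closed walk. Let $(x_1,c_1,\dots,x_b,c_b)$ be a shortest one.

Call step $l$ \emph{redirected} if $\Gamma_{c_l}(x_l)$ meets $X$. If two steps $l<l'$ were redirected, then $x_{l+1}\in Y=\Gamma'_{c_{l'}}(x_{l'})$, and the steps $l+1,\dots,l'$ would form a shorter closed walk. Thus at most one step is redirected. If there is none, the walk is valid in the original system. If step $l$ is redirected, choose $x\in\Gamma_{c_l}(x_l)\cap X$, and replace that step by $x_l\to x\to z\to x_{l+1}$ with the colors $c_l,\alpha,\beta$.
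\end{proof}

\subsection{Inserting the remaining items}
We measure subsidies by the potential $\Psi(p)=\sum_{i\in N}\max\{p_i,3\}$. As Example~\ref{ex:mixed} shows, inserting an item can increase the subsidy of its bundle. This accounts for the term $b$ in the next lemma, which is affordable because only $h$ items remain.

\begin{lemma}\label{lem:round}
Let $(A,p)$ be an envy-free outcome with $k\ge1$ unallocated items. For some $b\ge1$, there is an envy-free outcome $(A',p')$ with $k-b$ unallocated items such that
\[
\Psi(p')\le\Psi(p)+b+\frac{4bn}k .
\]
\end{lemma}
\begin{proof}
Let $R=\{i\in N:p_i\ge1\}$, and call its elements \emph{roots}. We may assume $R\ne\emptyset$, since otherwise we can add $1$ to all the subsidies without changing $\Psi$. Let $C$ be the set of unallocated items, and let $u_i=v_i(A_i)+p_i$. Give each arc $(i,j)$ of the complete digraph on $N$ the length
\[
s(i,j)=u_i-v_i(A_j)-p_j\ge0,
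\]
and let $\dist$ be the shortest-path distance. For $x,r\in R$ and $c\in C$, define
\begin{equation}\label{eq:pi}
\pi_{x,c}(r)=\min_{i\in N}\bigl(\dist(r,i)+u_i-v_i(A_x\cup\{c\})\bigr).
\end{equation}
Envy-freeness and \eqref{eq:marginal} imply
\begin{equation}\label{eq:range}
u_i-v_i(A_x\cup\{c\})\ge p_x-1\quad(i\in N),
\qquad\text{and}\qquad
\pi_{x,c}(x)\le p_x+1 .
\end{equation}

We first choose the bundles to be enlarged. For each pair $(x,c)$, order the roots by increasing $\pi_{x,c}$, breaking ties by the smaller index. Let $\Gamma_c(x)$ consist of the first $\ell=\min\{|R|,\lceil2|R|/k\rceil\}$ roots. There is a rainbow closed walk on $R$: if $\ell=|R|$, there is one of length one, and otherwise Lemma~\ref{lem:rainbow} applies. Let $(x_1,c_1,\dots,x_b,c_b)$ be a shortest one. If $x_{l'}\in\Gamma_{c_l}(x_l)$, then the steps from $l'$ to $l$ in cyclic order form a closed walk, so $l'\equiv l+1\pmod b$. Hence $x_1,\dots,x_b$ are distinct, and none of them belongs to
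\[
R^-=\bigcup_{l=1}^b\bigl(\Gamma_{c_l}(x_l)\setminus\{x_{l+1}\}\bigr).
\]
We have $|R^-|\le b(\ell-1)\le2bn/k$. Let $R^+=R\setminus R^-$. Then $x_{l+1}$ is the first element of $R^+$ in the order for $(x_l,c_l)$.

Next, define
\[
\delta_i=\min\Bigl\{2,\ \min_{r\in R^+}\dist(r,i)\Bigr\},\qquad u'_i=u_i+\delta_i,\qquad
Z_l=A_{x_l}\cup\{c_l\},\qquad q_l=\pi_{x_l,c_l}(x_{l+1}).
\]
The number $q_l$ is the minimum of $\pi_{x_l,c_l}$ over $R^+$, and $x_l\in R^+$. By \eqref{eq:range},
\begin{equation}\label{eq:q}
0\le p_{x_l}-1\le q_l\le p_{x_l}+1 .
\end{equation}
The new outcome will use the $n$ \emph{packages} $(Z_l,q_l)$ for $l=1,\dots,b$ and $(A_j,p_j+\delta_j)$ for $j\notin\{x_1,\dots,x_b\}$.

\begin{claim}\label{claim:upper}
No package gives agent $i$ a utility greater than $u'_i$.
\end{claim}
\begin{proof}
The triangle inequality gives $\delta_j\le\delta_i+s(i,j)$, that is, $v_i(A_j)+p_j+\delta_j\le u'_i$. Consider $(Z_l,q_l)$. If $\delta_i=2$, then $u'_i-v_i(Z_l)\ge p_{x_l}+1\ge q_l$ by \eqref{eq:range} and \eqref{eq:q}. Otherwise, $\delta_i=\dist(r,i)$ for some $r\in R^+$, and $u'_i-v_i(Z_l)\ge\pi_{x_l,c_l}(r)\ge q_l$.
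\end{proof}

\begin{claim}\label{claim:assign}
The packages can be assigned so that each agent $i$ has utility $u'_i$.
\end{claim}
\begin{proof}
Let $i_l$ attain the minimum in \eqref{eq:pi} for $\pi_{x_l,c_l}(x_{l+1})$. Let $T_l$ be a shortest simple path from $x_{l+1}$ to $i_l$, possibly a single vertex. Its length is $q_l-(u_{i_l}-v_{i_l}(Z_l))$, which is at most $2$ by \eqref{eq:range} and \eqref{eq:q}. For every vertex $z$ of $T_l$ and every $r\in R^+$,
\[
\pi_{x_l,c_l}(r)\le\dist(r,z)+\dist(z,i_l)+u_{i_l}-v_{i_l}(Z_l)=q_l+\dist(r,z)-\dist(x_{l+1},z).
\]
Since $x_{l+1}$ is first in $R^+$ for $(x_l,c_l)$, it minimizes $\dist(\cdot,z)$ over $R^+$ and has the smallest index among the minimizers. Thus $z$ determines $x_{l+1}$, so the paths $T_1,\dots,T_b$ are vertex-disjoint. In addition, $\delta_z=\dist(x_{l+1},z)$. It follows that
\[
u'_z=v_z(A_{z'})+p_{z'}+\delta_{z'}\quad\text{for each arc $(z,z')$ of $T_l$},
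\qquad
u'_{i_l}=v_{i_l}(Z_l)+q_l .
\]
On each path $T_l$, give $(Z_l,q_l)$ to the last agent $i_l$, and give every other agent the package of her successor. Each agent outside the paths keeps her own package. The paths start exactly at $x_1,\dots,x_b$, so every package is assigned once.
\end{proof}

By the two claims, we obtain an envy-free outcome $(A',p')$ that also allocates $c_1,\dots,c_b$. We compare the potentials bundle by bundle. A bundle $A_j$ with $j\notin R$ still has a subsidy below $3$. The subsidy of $A_j$ with $j\in R^-$ grows by at most $2$. Among the bundles of $R^+$, only the $b$ enlarged ones change their subsidies, and each of these grows by at most $1$. Therefore, $\Psi(p')\le\Psi(p)+b+2|R^-|\le\Psi(p)+b+4bn/k$.
\end{proof}

Combining the two lemmas gives the main result.

\begin{theorem}[explicit form of Theorem~\ref{thm:main}]
For every $n\ge2$ and all valuations satisfying \eqref{eq:marginal}, there is a complete envy-free outcome $(A,p)$ with
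\[
\sum_{i\in N}p_i\le3h+3n+4n(1+\ln h)=O(n\log n).
\]
\end{theorem}
\begin{proof}
Start from the outcome of Lemma~\ref{lem:start}, whose potential is at most $2h+3n$. Apply Lemma~\ref{lem:round} until every item is allocated. The numbers $b$ sum to at most $h$. Since $b/k\le\sum_{j=k-b+1}^k1/j$, the ratios $b/k$ sum to at most $\sum_{j=1}^h1/j\le1+\ln h$. The final potential is thus at most $3h+3n+4n(1+\ln h)$, and it bounds the total subsidy.
\end{proof}

Subtracting the average subsidy from every payment preserves \eqref{eq:ef} and at most doubles the sum of the absolute values. We therefore obtain the same bound for budget-balanced transfers, as studied in~\cite{NSV}.

\begin{corollary}
For every $n$ and all valuations satisfying \eqref{eq:marginal}, there are a partition $(A_1,\dots,A_n)$ of $M$ and payments $p\in\R^N$ that satisfy \eqref{eq:ef}, $\sum_ip_i=0$, and $\sum_i|p_i|=O(n\log n)$.
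\end{corollary}

\end{document}
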